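\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{axodraw2}

\begin{document}

\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.3in}
\begin{center}
{\LARGE \bf Majorana Neutrino Mass\\[4pt] from Vector Bosons Alone\\}
\end{center}
\vspace{1.0in}
\begin{abstract}
In renormalizable models, a neutrino mass from vector-boson loops is normally
accompanied by one from scalar loops. We construct a model in which an
accidental lepton symmetry is broken by a single term, the kinetic mixing of
two dark gauge bosons. Neutrinos are massless to all orders if this mixing or
either dark gauge coupling vanishes. Otherwise they acquire a finite,
gauge-independent Majorana mass in one loop, entirely from vector exchange,
and the lighter vector boson may be the dark matter. We also prove that, if all
physical scalars are massive, such a one-loop mechanism cannot be based on a
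simple gauge group such as $SU(2)_N$ or $SU(3)_L$, nor on a single stable dark
photon.
\end{abstract}

\newpage
\baselineskip 20pt

With only the fields of the standard model, Majorana neutrino masses first
appear at dimension five~\cite{w79}, through
\begin{equation}
{\cal L}_5 = \kappa_{ij}\,(L_i\phi)(L_j\phi) + {\rm H.c.},\qquad
L_i\phi \equiv \nu_i\phi^0 - l_i\phi^+ .
\end{equation}
The familiar one-loop realizations of this operator use scalars and
fermions~\cite{m98}, which may belong to a dark sector~\cite{scoto}. Ma and
Wudka~\cite{mw12} proposed putting dark gauge bosons in the loop. In their
$SU(2)_N$ model the loop yields a Dirac mass, which a seesaw then converts into
a Majorana mass. Physical scalars are needed to make the loop finite, and their
contribution remains when the gauge coupling is turned off.

Later work obtained the Majorana mass directly. Models with a dark vector
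doublet~\cite{doublet} do so, but require an ultraviolet completion. Loops of
an extra $U(1)$ gauge boson are studied in Refs.~\cite{u1}. Closest to the
present work are two models based on $SU(3)_L$. Boucenna, Morisi, and
Valle~\cite{bmv14} let the lepton Yukawa couplings conserve lepton number, so
that its violation reaches the neutrinos through gauge-boson mixing, and they
estimate the resulting vector diagram. Dong and Thao~\cite{dt24} obtain a
gauge-independent expression proportional to the mass splitting of two dark
vector bosons. They identify the would-be Goldstone bosons with components of a
scalar triplet. However, the octet which causes the splitting also enters the
Goldstone modes, and the exchange of the remaining physical scalars is not
included. Neither paper exhibits a symmetry which forbids the scalar diagrams
and allows the vector diagram.

We shall call a neutrino mass \emph{purely vector-induced} if there is such a
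symmetry. That is, when the new gauge couplings are set to zero, the theory has
an unbroken symmetry which commutes with the remaining gauge group and forbids
the mass. Two results are obtained below. The first is a renormalizable model
with two dark vector bosons in which the one-loop Majorana mass is purely
vector-induced. No coupling allowed by its defining symmetries is omitted, and
it has no physical dark scalar. To our knowledge it is the first model of this
kind. The second is a theorem which shows that the gauge groups of
Refs.~\cite{mw12,bmv14,dt24} cannot achieve this if their physical scalars are
massive, and that one stable vector boson is not enough.

The dark gauge group is $SO(2)_A\times SO(2)_B$, with gauge fields $X_\alpha$
and couplings $g_\alpha$ $(\alpha=A,B)$. On a doublet of $SO(2)_\alpha$,
$D_\mu=\partial_\mu+ig_\alpha X_{\alpha\mu}\tau_2$. We impose one dark charge
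conjugation $P$, which reverses the signs of both $X_A$ and $X_B$ and acts as
$\tau_3$ on every $SO(2)$ doublet. This is a known way of stabilizing Abelian
vector bosons~\cite{darkC}. It forbids kinetic mixing~\cite{h86} with
hypercharge, but allows
\begin{equation}
{\cal L}_X=-\frac14 X_{A\mu\nu}X_A^{\mu\nu}-\frac14 X_{B\mu\nu}X_B^{\mu\nu}
-\frac{\epsilon}{2}X_{A\mu\nu}X_B^{\mu\nu},\qquad |\epsilon|<1 .
\label{kin}
\end{equation}
The last term will be the source of neutrino mass. (The mechanism of
Ref.~\cite{kp18}, which uses the kinetic mixing of fermions, is a different
one.)

We also impose a global $Z_4\times Z_4'$ symmetry, with charges $(q,q')$
defined modulo 4. The new fermions are left-handed standard-model singlets:
\begin{align}
S_A&=(S_{A1},S_{A2})\sim(1,1), & N_A,\,N_A'&\sim(-1,-1), & n_A&\sim(0,1),\\
S_B&=(S_{B1},S_{B2})\sim(1,-1), & N_B,\,N_B'&\sim(-1,1), & n_B&\sim(0,-1).
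\end{align}
Here $S_\alpha$ is a doublet of $SO(2)_\alpha$, and the others are gauge
singlets. Under $P$, $N_\alpha$ is even, whereas $N'_\alpha$ and $n_\alpha$ are
odd. One copy of these fields serves all three families. Their gauge
representations are real, so they add no anomaly. The usual quarks and leptons
are even under $P$ and have no dark charge, with $L_i\sim(1,0)$,
$l^c\sim(-1,1)$, $(u,d)\sim(0,0)$, $u^c\sim(0,-1)$, and $d^c\sim(0,1)$.

The scalars are two electroweak doublets $\phi_\alpha$ and a complex singlet
$\sigma$, all even under $P$, together with one real doublet $\chi_\alpha$ of
each $SO(2)_\alpha$:
\begin{equation}
\phi_A\sim(0,1),\quad \phi_B\sim(0,-1),\quad \sigma\sim(1,0),\quad
\chi_\alpha=(\chi_{\alpha1},\chi_{\alpha2})\sim(0,0).
\end{equation}
Quarks and charged leptons obtain their masses from $\phi_A$ only. The
remaining Yukawa and mass terms are
\begin{align}
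-{\cal L}_Y=\sum_{\alpha=A,B}\Big[&\,y_{\alpha i}N_\alpha(L_i\phi_\alpha)
+f_\alpha N_\alpha(\chi_{\alpha1}S_{\alpha1}+\chi_{\alpha2}S_{\alpha2})
+h_\alpha\sigma N'_\alpha n_\alpha\nonumber\\
&+f'_\alpha N'_\alpha(\chi_{\alpha1}S_{\alpha2}-\chi_{\alpha2}S_{\alpha1})\Big]
+m_n n_An_B+{\rm H.c.}
\label{yuk}
\end{align}
This list is complete, for the following reasons. The only even singlet with
charges opposite to those of $L_i\phi_\alpha$ is $N_\alpha$. A term with one
$S_\alpha$ must contain $\chi_\alpha$, so its other fermion is $N_\alpha$ or
$N'_\alpha$, and $P$ fixes the contraction. A pair of $S$ fields, or a pair
taken from $N_\alpha,N'_\alpha$, has $q=2$, which no single scalar can
compensate. Of the remaining singlet pairs, only $N'_An_A$, $N'_Bn_B$, and
$n_An_B$ have $q'=0$ and even $P$.

By gauge invariance, the Higgs potential depends on $\chi_\alpha$ only through
$\chi_\alpha^2=\chi_{\alpha1}^2+\chi_{\alpha2}^2$. The vacuum expectation
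values are $\langle\phi_\alpha^0\rangle=v_\alpha$, $\langle\sigma\rangle=u$,
and $\langle\chi_\alpha\rangle=(w_\alpha,0)$. The last form can always be
reached by a gauge rotation, so $P$ is unbroken. Such a vacuum exists. For
example, with positive coefficients it is a global minimum of
\begin{align}
V={}&\sum_\alpha\left[\lambda_\alpha(\phi_\alpha^\dagger\phi_\alpha-v_\alpha^2)^2
+\lambda'_\alpha(\chi_\alpha^2-w_\alpha^2)^2\right]
+\lambda_1(|\sigma|^2-u^2)^2+\lambda_2({\rm Im}\,\sigma^2)^2\nonumber\\
&+\lambda_3\left[(\phi_A^\dagger\phi_A)(\phi_B^\dagger\phi_B)
-|\phi_A^\dagger\phi_B|^2\right]+\lambda_4({\rm Im}\,\phi_A^\dagger\phi_B)^2 .
\end{align}
All physical scalars are massive there, so the minimum persists for an open set
of the couplings of the general potential. Domain walls may be removed by
adding the soft terms $\phi_A^\dagger\phi_B$, $\sigma^2$, and $\sigma$. These
have dimension at most two, so they require no new counterterm in
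Eq.~(\ref{yuk}), and the arguments below hold with or without them. The only
scalars of odd $P$ are $\chi_{A2}$ and $\chi_{B2}$, which are the would-be
Goldstone bosons of $X_A$ and $X_B$.

Consider now the following transformation $U$, which has not been imposed:
\begin{equation}
\begin{array}{ll}
\text{multiply by } i: & L_i,\ S_{A1},\ S_{A2},\ S_{B1},\ n_A,\ N'_B;\\[2pt]
\text{multiply by } -i: & l^c,\ N_A,\ N_B,\ N'_A,\ n_B,\ S_{B2};\\[2pt]
\text{multiply by } -1: & X_B,\ \chi_{B2}.
\end{array}
\label{U}
\end{equation}
Each term of Eq.~(\ref{yuk}) is invariant. So are the charged-fermion Yukawa
terms, the general potential, and the vacuum. The covariant kinetic terms are
invariant because $S_B\to i\tau_3S_B$, $\chi_B\to\tau_3\chi_B$, and
$\tau_3\tau_2\tau_3=-\tau_2$. Apart from total derivatives, the only effect of
$U$ on the most general renormalizable Lagrangian is therefore
$\epsilon\to-\epsilon$. Thus $U$ is an accidental $Z_4$ lepton number, broken
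only by the last term of Eq.~(\ref{kin}).

Since $\nu_i\nu_j$ changes sign under $U$, the Majorana mass is odd in
$\epsilon$ at every order of perturbation theory. If $g_A=0$, then $X_A$ occurs
only in Eq.~(\ref{kin}), and the shift $X_A\to X_A-\epsilon X_B$ removes the
mixing and restores $U$. The same holds with $A$ and $B$ interchanged. Hence
\begin{equation}
{\cal M}_\nu=0\ \text{ to all orders if }\ \epsilon\,g_Ag_B=0 ,
\label{allorders}
\end{equation}
whatever the Yukawa and scalar couplings are. It remains to show that
${\cal M}_\nu$ is nonzero otherwise.

The neutral fermions of even $P$ have the mass terms
$\sum_\alpha N_\alpha(y_{\alpha i}v_\alpha\nu_i+f_\alpha w_\alpha S_{\alpha1})$.
As in Ref.~\cite{ww83}, these give two heavy Dirac fermions and leave three
states $\hat\nu_i$ massless. Define the $2\times3$ matrix
$r_{\alpha i}=y_{\alpha i}v_\alpha/(f_\alpha w_\alpha)$. Omitting the heavy
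components, we have exactly
\begin{equation}
\nu=(1+r^\dagger r)^{-1/2}\hat\nu,\qquad
S_{\alpha1}=\theta_{\alpha i}\hat\nu_i,\qquad
\theta=-r(1+r^\dagger r)^{-1/2}.
\label{theta}
\end{equation}
Any $\theta$ with $\theta^\dagger\theta<1$ is obtained by taking
$r=-\theta(1-\theta^\dagger\theta)^{-1/2}$.

For the fermions of odd $P$, in the basis
$(S_{A2},N'_A,n_A,n_B,N'_B,S_{B2})$, the mass matrix is
\begin{equation}
{\cal M}=\begin{pmatrix}
0&c_1&0&0&0&0\\ c_1&0&c_2&0&0&0\\ 0&c_2&0&c_3&0&0\\
0&0&c_3&0&c_4&0\\ 0&0&0&c_4&0&c_5\\ 0&0&0&0&c_5&0
\end{pmatrix},
\end{equation}
where $(c_1,\dots,c_5)=(f'_Aw_A,\,h_Au,\,m_n,\,h_Bu,\,f'_Bw_B)$. These entries
are made positive by rephasing $N'_A,n_A,n_B,N'_B,S_B$ in turn. The eigenvalues
are $\pm M_{1,2,3}$, corresponding to three Dirac fermions. From here on $k$ is
a Euclidean momentum. We have
$\det({\cal M}\pm i|k|)=-\prod_s(k^2+M_s^2)$, and the cofactor of the corner
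element of this matrix is $-c_1c_2c_3c_4c_5$. The chirality-changing propagator
from $S_{A2}$ to $S_{B2}$ is then
\begin{equation}
\left[\frac{{\cal M}}{k^2+{\cal M}^2}\right]_{16}
=\frac12\sum_\pm\left[({\cal M}\pm i|k|)^{-1}\right]_{16}
=\frac{c_1c_2c_3c_4c_5}{\prod_{s=1}^3(k^2+M_s^2)} .
\label{fprop}
\end{equation}

Let $m_\alpha=g_\alpha w_\alpha$. The vector mass eigenstates $X_{1,2}$ have
\begin{equation}
m^2_{X_{1,2}}=\frac{m_A^2+m_B^2\mp
\sqrt{(m_A^2-m_B^2)^2+4\epsilon^2m_A^2m_B^2}}{2(1-\epsilon^2)} .
\end{equation}
We add the gauge-fixing terms
$-\sum_\alpha(\partial\cdot X_\alpha+\xi_\alpha m_\alpha\chi_{\alpha2})^2/2\xi_\alpha$,
which are invariant under $U$ and remove the vector-scalar mixing. With
$P^L_{\mu\nu}=k_\mu k_\nu/k^2$ and $P^T_{\mu\nu}=\delta_{\mu\nu}-P^L_{\mu\nu}$,
the inverse propagator of $(X_A,X_B)$ is
\begin{equation}
\begin{pmatrix}k^2+m_A^2&\epsilon k^2\\ \epsilon k^2&k^2+m_B^2\end{pmatrix}
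P^T_{\mu\nu}+
\begin{pmatrix}k^2/\xi_A+m_A^2&0\\0&k^2/\xi_B+m_B^2\end{pmatrix}P^L_{\mu\nu}.
\end{equation}
The second matrix is diagonal. The mixed propagator is therefore
$D_{AB}P^T_{\mu\nu}$ for all $\xi_{A,B}$, with
\begin{equation}
D_{AB}=\frac{-\epsilon\,k^2}{(1-\epsilon^2)(k^2+m_{X_1}^2)(k^2+m_{X_2}^2)} .
\label{vprop}
\end{equation}
It has no spin-zero part.

All vertices and all other propagators respect $U$, so every diagram for
${\cal M}_\nu$ must contain Eq.~(\ref{vprop}). In one loop this line cannot
close on itself, because no vertex contains both $X_A$ and $X_B$. It cannot
lead to a tadpole either, because vector tadpoles vanish. Both of its ends are
thus on the open fermion line. The complete one-loop mass comes from Fig.~1 and
its mirror image, with no Goldstone or Higgs diagram in any of these gauges.

\begin{figure}[htb]
\begin{center}
\begin{picture}(300,120)(0,0)
\ArrowLine(30,15)(70,15)
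\ArrowLine(70,15)(150,15)
\ArrowLine(230,15)(150,15)
\ArrowLine(270,15)(230,15)
\PhotonArc(150,15)(80,0,180){4}{10}
\Vertex(150,95){4}
\Text(50,3)[]{$\hat\nu_i$}
\Text(250,3)[]{$\hat\nu_j$}
\Text(110,3)[]{$S_{A2}$}
\Text(190,3)[]{$S_{B2}$}
\Text(150,15)[]{\Large $\times$}
\Text(150,110)[]{$\epsilon$}
\Text(76,82)[]{$X_A$}
\Text(226,82)[]{$X_B$}
\end{picture}
\end{center}
\caption{The Majorana neutrino mass in one loop. The cross and the dot denote
the exact mixed propagators of Eqs.~(\ref{fprop}) and (\ref{vprop}).}
\end{figure}

To evaluate it, take left-handed fermions $\psi$ with mass term
$-\frac12\psi^TM\psi+{\rm H.c.}$ and gauge couplings
$-X^a_\mu\psi^\dagger\bar\sigma^\mu t^a\psi$, and let $e_i$ be orthonormal null
vectors of $M$. Their one-loop mass matrix is the chirality-changing
self-energy at zero momentum. A vector propagator $D_{ab}P^T_{\mu\nu}$
contributes the standard expression~\cite{w73}
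\begin{equation}
\delta M_{ij}=-3\int\frac{d^4k}{(2\pi)^4}\sum_{a,b}D_{ab}\,
(t^ae_i)^TM(k^2+M^\dagger M)^{-1}t^be_j ,
\label{general}
\end{equation}
where the factor 3 is the trace of $P^T$. Here $t^\alpha=g_\alpha\tau_2$ on
$S_\alpha$. By Eq.~(\ref{theta}), $t^\alpha e_i$ is
$ig_\alpha\theta_{\alpha i}$ times the unit vector along $S_{\alpha2}$.
Inserting Eqs.~(\ref{fprop}) and (\ref{vprop}), we arrive at
\begin{equation}
({\cal M}_\nu)_{ij}=-\Lambda\,(\theta_{Ai}\theta_{Bj}+\theta_{Bi}\theta_{Aj}),
\qquad
\Lambda=\frac{3\,\epsilon\,g_Ag_B}{16\pi^2(1-\epsilon^2)}\;c_1c_2c_3c_4c_5\;I ,
\label{main}
\end{equation}
where, with $(x_1,\dots,x_5)=(m_{X_1}^2,m_{X_2}^2,M_1^2,M_2^2,M_3^2)$,
\begin{equation}
I=\int_0^\infty\frac{x^2\,dx}{\prod_{s=1}^5(x+x_s)}
=-\sum_{s=1}^5\frac{x_s^2\ln x_s}{\prod_{s'\neq s}(x_s-x_{s'})} .
\label{I}
\end{equation}
The second form follows by partial fractions, and is understood as a limit if
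masses coincide. The integral converges and is positive, so $\Lambda$ is finite
and nonzero whenever $\epsilon g_Ag_B\neq0$. No expansion in $\epsilon$,
$\theta$, or any mass ratio has been made.

The matrix (\ref{main}) has rank at most two, so one neutrino is massless at
this order. There is no other restriction. Write the desired matrix as
$m\,pp^T+m'p'p'^T$, where $m,m'$ are the two nonzero masses and $p,p'$ are the
complex conjugates of the corresponding columns of the lepton mixing matrix.
Then Eq.~(\ref{main}) is solved by
\begin{equation}
\theta_{A,B}=\frac{z^{\pm1}}{\sqrt{-2\Lambda}}
\left(\sqrt{m}\,p\pm i\sqrt{m'}\,p'\right),\qquad
m+m'=2|\Lambda|\,|\theta_A|\,|\theta_B| ,
\end{equation}
where $z$ is a complex number restricted only by $\theta^\dagger\theta<1$. Both
mass orderings and all mixing angles and phases are thus allowed. This flavor
structure and its solution are known from the minimal seesaw model of
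Ref.~\cite{ghhh09}.

As an example, let $(c_1,\dots,c_5)=(\sqrt5,\sqrt8,3,\sqrt8,\sqrt5)$ TeV, for
which $M_{1,2,3}=1,3,5$ TeV. Let $g_A=g_B=0.2$, $w_A=3$ TeV, and $w_B=4$ TeV,
so that $m_{X_{1,2}}\simeq0.6,\,0.8$ TeV for small $\epsilon$. Then
$I=5.1\times10^{-3}$ TeV$^{-4}$ and $\Lambda=0.46\,\epsilon$ GeV. With
$|\theta_A|=|\theta_B|=10^{-3}$, the normal-ordering value $m+m'=0.059$ eV
corresponds to $\epsilon=6.4\times10^{-5}$. A small $\epsilon$ is technically
natural, because $U$ is restored when it vanishes.

One may ask whether the same can be done with $SU(2)_N$, with $SU(3)_L$, or
with only one new vector boson. Consider any renormalizable theory with gauge
group $SU(3)_C\times G\times K$, where $G$ is compact, connected, and simple,
with coupling $g$. Assume that color is unbroken, that the electric charge $Q$
is the only unbroken generator of $G\times K$, and that either
\begin{itemize}
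\item[(a)] $K=SU(2)_L\times U(1)^n$, and $Q=T_{3L}+Y$ is a generator of $K$; or
\item[(b)] $K=U(1)^n$, and $Q$ is not a generator of $G$ alone.
\end{itemize}
Case (a) includes the gauge structure of Ref.~\cite{mw12}, and case (b) that of
Refs.~\cite{bmv14,dt24}. The fermion and scalar representations are arbitrary.
Collect the scalars into a real vector $\varphi$, with vacuum expectation value
$v$.

\medskip\noindent
\textbf{Theorem.} \emph{Suppose that all scalars other than the would-be
Goldstone bosons are massive at tree level. Let $U$ be a linear transformation,
unitary on the left-handed fermions and orthogonal on $\varphi$, which commutes
with $SU(3)_C\times K$, fixes $v$, and is a symmetry of the theory at $g=0$.
Then, for every $g$, the one-loop mass matrix of the fermions which are
massless at tree level is invariant under $U$. The same holds for $G=U(1)$ if
its gauge boson has no mass or kinetic mixing with those of $K$.}
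\medskip

To prove this, we first find how the gauge generators enter. Work in the Landau
gauge with dimensional regularization, where the factor 3 in
Eq.~(\ref{general}) stands for $d-1$. The scalar-exchange diagrams and the
scalar and fermion tadpoles do not contain the gauge couplings, so they respect
$U$. Ghosts do not couple to scalars. This leaves vector exchange and the
scalar tadpole with a vector loop.

Let $T^a$ be the real antisymmetric generators of $G\times K$ on $\varphi$,
including the couplings, for canonically normalized gauge fields. Let
$F^a=T^av$, so that $(m_V^2)_{ab}=F^a\cdot F^b$. With Yukawa matrices $Y^r$,
gauge invariance gives $t^{aT}M+Mt^a=-iF^a_rY^r$, and hence
$Mt^ae_i=-iF^a_rY^re_i$. Write $M(k^2+M^\dagger M)^{-1}=MWM$, where $W$ is
diagonal in the mass basis, equal to $[M_s(k^2+M_s^2)]^{-1}$ for massive states
and zero for massless ones. With $D=(k^2+m_V^2)^{-1}$, Eq.~(\ref{general})
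becomes
\begin{equation}
\delta M_{ij}=3\int\frac{d^4k}{(2\pi)^4}
\left[\frac{\Pi}{k^2+\Pi}\right]_{rr'}e_i^TY^rWY^{r'}e_j ,\qquad
\Pi=\sum_aF^aF^{aT}.
\label{Pi}
\end{equation}
The vector-loop tadpole is the gradient at $v$ of a function of the form
${\rm Tr}\,f(m_V^2(\varphi))$, namely
\begin{equation}
-\sum_{a,b}f'(m_V^2)_{ab}\,\{T^a,T^b\}\,v .
\label{tad}
\end{equation}
Since $M$, $Y^r$, $v$, and the scalar masses respect $U$, acting with $U$ on
these contributions amounts to replacing $T^a$ by $T'^a=UT^aU^{-1}$. The
generators of $K$ are unchanged. It therefore suffices to show that, after an
orthogonal change of basis among the $T'^a$ which come from $G$,
\begin{equation}
T'^av=T^av,\qquad \{T'^a,T'^b\}\,v=\{T^a,T^b\}\,v .
\label{goal}
\end{equation}

Let ${\cal O}$ be the orbit of $v$ under $G\times K$. The Hessian of the
potential is nondegenerate transverse to ${\cal O}$, so ${\cal O}$ is a
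connected component of the set of stationary points. Hence
$U{\cal O}={\cal O}$. All the vectors in Eq.~(\ref{goal}) lie in the linear
span of ${\cal O}$, and we restrict all matrices to this span.

In case (a) put $K'=K$. In case (b) write $Q=Q_G+Q_K$, and let $K'$ be a
subtorus $U(1)^{n-1}$ whose Lie algebra does not contain $Q_K$. Since
$Q_Kv=-Q_Gv$, the group $G\times K'$ is transitive on ${\cal O}$ in both cases.
The Lie algebra $\mathfrak h$ of its stabilizer is spanned by $Q$ in (a) and is
zero in (b). It lies in the Lie algebra of $K'$, so ${\cal O}/K'=G/\Gamma$ with
$\Gamma$ finite.

An invariant vector field on a homogeneous space is determined by its value at
one point. Through this value, such fields form a subalgebra of the normalizer
of $\mathfrak h$ modulo $\mathfrak h$. For $G\times K'$ acting on ${\cal O}$,
this quotient is $\mathfrak g\oplus\mathfrak a$, where $\mathfrak g$ is the Lie
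algebra of $G$ and $\mathfrak a$ is Abelian. Indeed, $\mathfrak a$ consists of
the electrically neutral generators of $K$ modulo $Q$ in (a), and of the
generators of $K'$ in (b). For $K'$ acting on one of its own orbits in
${\cal O}$, the quotient is just $\mathfrak a$.

Let $\mathfrak l$ be the Lie algebra of antisymmetric matrices which commute
with $K'$ and define vector fields tangent to ${\cal O}$. It is a compact Lie
algebra, so $\mathfrak s=[\mathfrak l,\mathfrak l]$ is semisimple. Conjugation
by $U$ preserves $\mathfrak s$, which therefore contains both $\mathfrak g$ and
$\mathfrak g'=U\mathfrak gU^{-1}$. The Euclidean metric on ${\cal O}$ induces a
$G$-invariant metric on ${\cal O}/K'$, and thus a left-invariant metric on its
cover $G$. Each element of $\mathfrak l$ gives a Killing field of this metric.
The kernel of this map consists of $K'$-invariant fields tangent to the $K'$
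orbits, so it is an Abelian ideal of $\mathfrak l$. The map is therefore
injective on $\mathfrak s$.

We now use the theorem of Ochiai and Takahashi~\cite{ot76}: for any
left-invariant Riemannian metric on a compact connected simple Lie group, every
isometry connected to the identity is the product of a left and a right
translation. The generators of left translations thus form an ideal among the
Killing fields. They are the image of $\mathfrak g$, so $\mathfrak g$ is an
ideal of $\mathfrak s$, and then so is $\mathfrak g'$. Two simple ideals either
coincide or commute.

If $\mathfrak g'=\mathfrak g$, then $T^a$ and $T'^a$ are two bases of
$\mathfrak g$ which are orthogonal and equally normalized with respect to the
Killing form. They differ by an orthogonal matrix, and Eq.~(\ref{goal})
follows. If instead $\mathfrak g'$ commutes with $\mathfrak g$, its elements
are $(G\times K')$-invariant vector fields, so it embeds in
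$\mathfrak g\oplus\mathfrak a$. Being simple, it has no component in
$\mathfrak a$, and it maps isomorphically onto $\mathfrak g$. An isomorphism
preserves the Killing form, so an orthogonal change of basis gives
$T'^av=T^av$. For a generator $a$ of $G$ and any $b$, we then have
$T'^aT'^bv=T'^aT^bv=T^bT'^av=T^bT^av$, and Eq.~(\ref{goal}) follows again.

Finally let $G=U(1)$, with generator $T$. The absence of mass mixing means that
$Tv$ is orthogonal to the $K$ orbit of $v$. The curve $e^{sT}v$ is then the
unique curve in ${\cal O}$ through $v$ which is everywhere orthogonal to the
$K$ orbits, and it has constant speed. Hence $Ue^{sT}v=e^{\pm sT}v$, which
gives $UTv=\pm Tv$ and $UT^2v=T^2v$. Since $m_V^2$ is block diagonal,
Eqs.~(\ref{Pi}) and (\ref{tad}) are both invariant. This completes the proof.

In all these theories, a symmetry of this kind which forbids neutrino mass at
$g=0$ also forbids the one-loop vector contribution. The scalar diagrams may be
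made small by a choice of parameters, but the mass is not purely
vector-induced. A single dark photon which is stabilized by a parity does not
mix with the standard-model gauge bosons, so it is also excluded. Two dark
vector bosons are therefore the minimum, and Eq.~(\ref{main}) shows that two
suffice. The theorem does not cover theories with physical scalars that are
massless at tree level, or masses which first arise in two loops. We also make
no claim that the fermion and scalar content of our model is minimal.

If $m_{X_1}$ is less than all the $M_s$, as in the example above, then $X_1$ is
stable. We give only a tree-level estimate to indicate that it can be the dark
matter, through the usual Higgs portal~\cite{darkC}. For small $\epsilon$,
$X_1\simeq X_A$ couples to $\rho=\chi_{A1}-w_A$ through
$(m_{X_1}^2/w_A)\rho X_{1\mu}X_1^\mu$. Let the dominant portal term in the
potential be $\frac12\lambda_p\chi_A^2\phi_B^\dagger\phi_B$, with
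$v_B\ll v_A$ and a common mass $m_\phi$ for the components of $\phi_B$. At
threshold, the amplitude for $X_1X_1\to\phi_B^+\phi_B^-$ or
$\phi_B^0\bar\phi_B^0$ is $2\lambda_pm_{X_1}^2/(4m_{X_1}^2-m_\rho^2)$ times the
product of the polarization vectors. Neglecting coannihilation,
\begin{equation}
\sigma_{\rm ann}v_{\rm rel}\simeq
\frac{\lambda_p^2m_{X_1}^2}{12\pi(4m_{X_1}^2-m_\rho^2)^2}
\sqrt{1-\frac{m_\phi^2}{m_{X_1}^2}} .
\end{equation}
For $m_{X_1}=0.6$ TeV, $m_\rho=1.5$ TeV, and $m_\phi=0.3$ TeV, the thermal
value~\cite{sdb12} of $2.2\times10^{-26}$ cm$^3$/s requires
$\lambda_p\simeq0.4$.

At low energy, $\rho$ exchange gives the operator
$-\lambda_p(m_{X_1}^2/m_\rho^2)X_{1\mu}X_1^\mu\,\phi_B^\dagger\phi_B$. If the
125 GeV boson $h$ has standard couplings, the spin-independent cross section on
a nucleon of mass $m_N$ is
\begin{equation}
\sigma_{\rm SI}\simeq\frac{\lambda_p^2f_N^2m_N^4m_{X_1}^2}{\pi m_\rho^4}
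\left(\frac{v_B^2}{v_A^2+v_B^2}\right)^2
\left(\frac1{m_h^2}-\frac1{m_\phi^2}\right)^2 ,
\end{equation}
where $f_N\simeq0.3$. For $v_B/v_A\simeq0.2$ this is about $4\times10^{-49}$
cm$^2$, whereas the LZ limit~\cite{lz} at this mass is of order $10^{-47}$
cm$^2$. None of $\lambda_p$, $m_\rho$, and $m_\phi$ enters Eq.~(\ref{main}).

To summarize, dark vector bosons can be the sole origin of a one-loop Majorana
neutrino mass in a renormalizable theory. The mass is given by
Eqs.~(\ref{main}) and (\ref{I}), and it accommodates the oscillation data with
one massless neutrino. By an accidental symmetry, it vanishes to all orders
when the kinetic mixing or either dark gauge coupling does. Under the
assumptions of the theorem, neither a simple gauge group nor a single stable
dark photon can give a one-loop mass protected in this way.

\end{document}
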